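\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\LL{\mathcal{L}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title{Bloch's principle for radially distributed values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given any two finite systems of rays, we prove that the holomorphic functions
in the unit disk with zeros on the first system and $1$-points on the second
form a normal family outside the origin if and only if no transcendental entire
function has its zeros and $1$-points on these systems. For meromorphic
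functions and any number of rays we give an explicit normality criterion.
We also show that the rigidity known for three rays disappears for four: for an
open set of configurations of four rays there is a meromorphic function of
positive order with all but finitely many zeros, $1$-points and poles on
the assigned rays.
\end{abstract}

\section{Introduction and results}
If the zeros and the $1$-points of an entire function lie on finitely many
rays, then these rays cannot be in arbitrary position. (All rays in this paper
start at the origin and contain it.) The classical instance is due to
Biernacki~\cite{Bie} and Milloux~\cite{Mil}. They assumed finite order, which
Edrei~\cite{Edr} later showed to be automatic.

\begin{thmx}\label{A}
An entire function with its zeros on one ray and its $1$-points on another ray
is a polynomial.
\end{thmx}

Bergweiler, Eremenko and Hinkkanen~\cite{BEH} found necessary conditions for
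any number of rays. For three rays their result, as formulated in~\cite{BE2},
reads as follows.

\begin{thmx}\label{B}
Let $L_0,L_1,L_2$ be distinct rays. If a transcendental entire function has its
zeros on $L_0$ and its $1$-points on $L_1\cup L_2$, then
\begin{equation}\label{three}
\angle(L_1,L_2)=\pi\quad\text{or}\quad\angle(L_0,L_1)=\angle(L_0,L_2)<\pi/2 .
\end{equation}
\end{thmx}

Examples with common angle in $(0,\pi/3]\cup\{2\pi/5\}$ were constructed
in~\cite{BEH,Ere}.

Bloch's principle~\cite{Ber} suggests that such theorems have counterparts for
normal families. Bergweiler and Eremenko confirmed this in three papers.
Theorem~\ref{C} combines \cite[Theorem~1.1]{BE1} and \cite[Theorem~1.1]{BE2},
and Theorem~\ref{D} is \cite[Theorems~1.1 and~1.2]{BE3}.
We write $\D$ for the unit disk and $\D^*=\D\setminus\{0\}$.

\begin{thmx}\label{C}
The holomorphic functions in $\D$ with zeros on one ray and $1$-points on
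another form a normal family in $\D^*$. So do those with zeros on $L_0$ and
$1$-points on $L_1\cup L_2$, if the three rays are distinct
and~\eqref{three} fails.
\end{thmx}

\begin{thmx}\label{D}
Let $L_0,L_1,L_\infty$ be distinct rays. The meromorphic functions in an
annulus centered at~$0$ whose $a$-points lie on $L_a$ for $a=0,1,\infty$
form a normal family if and only if the rays are not equally spaced. In that
case no transcendental meromorphic function in $\C$ has all but finitely many
$a$-points on $L_a$ for $a=0,1,\infty$.
\end{thmx}

These normality theorems were proved one configuration at a time, by computing
the exceptional angles. They were not deduced from the absence of functions in
the plane. Zalcman's lemma~\cite{Zal}, the usual tool for such a deduction, does
not suffice here, because rescaling at a point of $\D^*$ retains at most
one ray. Our first result establishes the principle itself, for every
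configuration.

It also applies when the rays are bent. Let $\theta_1,\dots,\theta_q$ be the
arguments of distinct rays. By \emph{tangent curves} we mean curves
$\{0\}\cup\{re^{i\gamma_j(r)}\colon 0<r<1\}$ such that each $\gamma_j$ is a
Lipschitz function of $\log r$, $\gamma_j(r)\to\theta_j$ as $r\to0$, and
$\inf_r|e^{i\gamma_j(r)}-e^{i\gamma_l(r)}|>0$ for $j\ne l$.

\begin{theorem}\label{thm1}
Let $A_0$ and $A_1$ be finite unions of rays, with no ray in common.
The following are equivalent.
\begin{itemize}
\item[$(i)$] No transcendental entire function has all zeros on $A_0$ and all
$1$-points on~$A_1$.
\item[$(ii)$] The family of functions holomorphic in $\D$ with all zeros on
$A_0$ and all $1$-points on $A_1$ is normal in $\D^*$.
\item[$(iii)$] Statement $(ii)$ holds whenever the rays are replaced by tangent
curves.
\end{itemize}
\end{theorem}

If there is a common ray, then $(i)$ and $(ii)$ both fail, as $\cos^2\sqrt z$
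shows. By Theorem~\ref{thm1}, Theorem~\ref{C} is a consequence of
Theorems~\ref{A} and~\ref{B}, and each of the restrictions in~\cite{BEH} becomes
a normality criterion. Moreover, the question about normal families left open
in~\cite{BE2} is equivalent, angle by angle, to the question about entire
functions raised in~\cite{BEH}.

We turn to meromorphic functions. Put $V=\{0,1,\infty\}$. For $a\in V$ let
$A_a$ be a finite union of rays. We assume that no two of these sets share a
ray and that not all of them are empty. Let $\M$ be the family of functions
meromorphic in $\D^*$ whose $a$-points lie on $A_a$ for all $a\in V$.

An \emph{indicator of order} $\rho\ge0$ for $(A_0,A_1,A_\infty)$ is a
continuous function $h\ge0$ on $\R/2\pi\Z$ with a finite non-empty set of zeros,
together with a label from $V$ for each arc between consecutive zeros, such that:
\begin{itemize}
\item[(I1)] On an arc with label $a$, the distribution $h''+\rho^2h$ is a
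non-positive measure carried by the directions of $A_a$.
\item[(I2)] The two arcs meeting at a zero $\theta$ have different labels. If
$a$ is the third element of $V$, then $\theta$ is a direction of $A_a$.
Moreover, $h'(\theta+)=-h'(\theta-)$.
\end{itemize}
Thus $h$ is piecewise trigonometric, or piecewise linear, and its existence is
an elementary question about the angles.

\begin{theorem}\label{thm2}
$(a)$ If there is no indicator, then $\M$ is normal. This remains true if the
rays are replaced by tangent curves.

$(b)$ If there is no indicator of order $0$, then $\M$ is normal if and only if
each individual $f\in\M$ satisfies $f^\#(z)=O(1/|z|)$ as $z\to0$.
\end{theorem}

Here $f^\#=|f'|/(1+|f|^2)$. Part $(b)$ is a form of Bloch's principle for
isolated singularities; compare Minda~\cite{Min}. We will see in
Section~\ref{sec4} that part $(a)$ contains Theorem~\ref{C}, as well as the
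normality assertion of Theorem~\ref{D} for~$\D^*$.

In Theorems~\ref{B}--\ref{D} the exceptional configurations are symmetric. One
might therefore expect that rays in general position always give a normal
family. This is false already for four rays. Let $L_0,L_1,L_\infty,L_2$ be
rays in this cyclic order. For $l=1,2$ let $\alpha_l$ be the opening of the
sector between $L_0$ and $L_l$, and $\beta_l$ that of the sector between
$L_\infty$ and $L_l$. Thus $\alpha_1+\alpha_2+\beta_1+\beta_2=2\pi$.

\begin{theorem}\label{thm3}
Suppose that these four angles lie in $[2\pi/5,3\pi/5]$, that
$\alpha_1+\beta_2\ne\alpha_2+\beta_1$, and that
\begin{equation}\label{rho}
\sin\rho\alpha_1\,\sin\rho\beta_2=\sin\rho\alpha_2\,\sin\rho\beta_1
\end{equation}
for some $\rho\in(0,1/6]$. Then there is a meromorphic function of order $\rho$
in $\C$ with all zeros on $L_0$, all poles on $L_\infty$, and all but finitely
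many $1$-points on $L_1\cup L_2$.
\end{theorem}

Equation~\eqref{rho} serves to determine the order, and it is solvable for an
open set of angles. The next result makes this precise. It also shows that,
along a hypersurface, Theorem~\ref{thm2}$(a)$ gives the exact boundary of
normality. Write
\[
\alpha_1=\alpha(1-s),\quad\alpha_2=\alpha(1+s),\quad
\beta_1=\beta(1-t),\quad\beta_2=\beta(1+t),
\]
so that $\alpha+\beta=\pi$.

\begin{corollary}\label{cor}
Let $A_0=L_0$, $A_1=L_1\cup L_2$ and $A_\infty=L_\infty$. Suppose that
$\alpha<\beta$, $t>0$, and that $\alpha(1\pm t)$ and $\beta(1\pm t)$ lie in
$(2\pi/5,3\pi/5)$. Then there is $\varepsilon>0$, locally uniform in
$(\alpha,t)$, such that $\M$ is normal for $t<s<t+\varepsilon$ and not normal
for $t-\varepsilon<s<t$.
\end{corollary}

We do not obtain an explicit list of all exceptional systems, and we do not
claim that the converse of Theorem~\ref{thm2}$(a)$ holds in general.

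The use of limits of normalized logarithms in this subject comes
from~\cite{BEH,BE2,BE3}, and Lemma~\ref{lem2} below extends
\cite[Theorem~1.3]{BE1}. In place of the harmonic measure arguments
of~\cite{BE2,BE3} we use an estimate that is uniform over all scales. It lets
us follow a non-normal sequence towards the origin until an entire function
appears. In the proof of Theorem~\ref{thm3} the zeros are found as a fixed
point, as they are in Eremenko's use~\cite{Ere} of the scheme of Voros and
Avila. There, symmetry puts the $1$-points on the rays. Here we put them there
by interpolation.

\section{Preliminaries}
We write $z=e^\zeta$ and $\zeta=x+iy$, and work on the cylinder $\C/2\pi i\Z$.
Fix $\Lambda\ge1$. A \emph{frame} over an open interval $I$ is a finite
non-empty set of curves $y=\gamma(x)$, $x\in I$, with Lipschitz constant at most
$\Lambda$ and mutual vertical distances at least $1/\Lambda$. Each curve carries
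a label from~$V$. The curves divide $\{x\in I\}$ into \emph{strips}. The
\emph{midpoints over $x$} are the midpoints of the arcs in which the strips
meet the circle $\re\zeta=x$.

A function $F$ meromorphic in $\{x\in I\}$ is \emph{adapted} to the frame if,
for each $a\in V$, its $a$-points lie on curves with label $a$. For the families
in Theorems~\ref{thm1} and~\ref{thm2}, the functions $F(\zeta)=f(e^\zeta)$ are
adapted to a fixed frame over $(-\infty,0)$. Put
\[
\ell_0(w)=\log^+\frac1{|w|},\quad\ell_1(w)=\log^+\frac1{|w-1|},\quad
\ell_\infty(w)=\log^+|w|,
\]
and $\ell=1+\ell_0+\ell_1+\ell_\infty$. For adapted $F$ let $m_F(x)$ be the
maximum of $\ell\circ F$ on the midpoints over $x$. This is a continuous
function of~$x$.

Let $\gamma$ be a curve with label $a$, and let $V=\{a,b,c\}$. We denote by
$W_\gamma$ the set of points at vertical distance less than $1/(2\Lambda)$ from
$\gamma$, and by $\phi_\gamma$ the M\"obius transformation sending $a,b,c$ to
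$1,\infty,0$. Then $v_\gamma=\log|\phi_\gamma\circ F|$ is harmonic off the other
curves, and
\begin{equation}\label{phi}
\log|\phi_\gamma|=\ell_b-\ell_c+O(1),\qquad
\log|\phi_\gamma-1|=\ell_b-\ell_a+O(1).
\end{equation}

\begin{lemma}\label{lem1}
For $0<\tau\le1$ there are positive constants $C$ and $N$, depending only on
$\Lambda$ and $\tau$, with the following property. Let $F$ be adapted,
$[x-4\tau,x+4\tau]\subset I$ and $|\re\zeta-x|\le\tau$. Let $d(\zeta)$ be the
vertical distance from $\zeta$ to the frame. Then
\begin{gather}
\ell(F(\zeta))\le C\,m_F(x)\,d(\zeta)^{-N},\label{e1}\\
m_F(\re\zeta)\le C\,m_F(x),\label{e2}\\
|v_\gamma(\zeta)|\le C\,m_F(x)\quad\text{if }\zeta\in W_\gamma,\label{e3}\\
F^\#(\zeta)\le C\,m_F(x).\label{e4}
\end{gather}
\end{lemma}

\begin{proof}
Schottky's theorem, in Hayman's form~\cite{Hay}, says that
\[
\log|g(z)|\le(\pi+\log^+|g(0)|)\frac{1+|z|}{1-|z|}
\]
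if $g$ omits $V$ in $\D$. Apply it to $F$, $1/F$ and $1/(1-F)$ in a disk
disjoint from the frame. On the concentric disk of half the radius,
$\ell\circ F$ is then at most an absolute constant times its value at the
center. A point $\zeta$ off the frame with $|\re\zeta-x|\le3\tau$ can be reached
from a midpoint over $x$ by a chain of $O(1+\log^+(1/d(\zeta)))$ such disks:
move along the middle of the strip, and then vertically. This proves~\eqref{e1}
for $|\re\zeta-x|\le3\tau$, and~\eqref{e2} follows.

For every $p>0$, a function $v$ harmonic in a disk $B$ with center $\zeta$
satisfies
\begin{equation}\label{HL}
|v(\zeta)|^p\le\frac{C_p}{\operatorname{area}B}\iint_B|v|^p .
\end{equation}
This inequality goes back to Hardy and Littlewood; see \cite[\S9, Lemma~2]{FS}.
Let $|\re\zeta-x|\le\tau$ and let $\gamma$ be a curve at least vertical distance
from~$\zeta$. Then $v_\gamma$ is harmonic in a disk about $\zeta$ whose radius
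$r\le\tau$ depends only on $\Lambda$ and $\tau$. By~\eqref{phi} and~\eqref{e1}
we have $|v_\gamma|\le Cm_F(x)d^{-N}$ in this disk. Since $d^{-1/2}$ is locally
integrable, \eqref{HL} with $p=1/(2N)$ gives $|v_\gamma|\le Cm_F(x)$ in the
disk of radius $r/2$. This proves~\eqref{e3}. It also gives
$|\nabla v_\gamma(\zeta)|\le Cm_F(x)$, and~\eqref{e4} follows because
$F^\#\le C(\phi_\gamma\circ F)^\#\le C|\nabla v_\gamma|$.
\end{proof}

\begin{lemma}\label{lem2}
Let $F_k$ be adapted to a frame over $I_k$. Suppose that each compact subset of
the open interval $I$ lies in $I_k$ for large $k$, and that
$\mu_k:=m_{F_k}(x_0)\to\infty$ for some $x_0\in I$.

Along a subsequence, the frames converge to a frame over $I$. In each of its
strips $F_k$ tends to an element of $V$, called the label of the strip, and
$(\ell\circ F_k)/\mu_k$ tends to a positive harmonic function $U$. Both limits
are locally uniform. At a curve $\gamma$ with label $a$, one of the following
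holds.
\begin{itemize}
\item[$(i)$] The two adjacent strips have the same label $b$, and $F_k\to b$
locally uniformly in $W_\gamma$. The function $U$ extends across $\gamma$ as a
positive superharmonic function, which is harmonic if $b\ne a$.
\item[$(ii)$] The two adjacent strips are labeled by the two elements of
$V\setminus\{a\}$. The function equal to $U$ on one side and $-U$ on the other
extends harmonically across~$\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
We pass to subsequences freely. The frames converge by the Arzel\`a--Ascoli
theorem. By~\eqref{e2}, $m_{F_k}/\mu_k$ is locally bounded in~$I$.

In a strip, the theorems of Montel and Hurwitz show that $F_k$ tends either to a
function omitting $V$ or to a constant $b\in V$. In the first case
$(\ell\circ F_k)/\mu_k\to0$. In the second case $\ell\circ F_k$ differs on
compact sets by $O(1)$ from the positive harmonic function $\ell_b\circ F_k$.
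In view of~\eqref{e1}, in both cases $(\ell\circ F_k)/\mu_k$ tends to a harmonic
function $U\ge0$. If $U\equiv0$ we call the strip \emph{null}. Otherwise $U>0$
and we give the strip the label~$b$. Let $u_b=U$ in the strips with label $b$,
and $u_b=0$ in all other strips. Then $(\ell_b\circ F_k)/\mu_k\to u_b$ in every
strip.

Let $\gamma$ have label $a$. By~\eqref{e3} and~\eqref{phi},
$\mu_k^{-1}\log|\phi_\gamma\circ F_k|$ tends to a harmonic function $v$ in
$W_\gamma$, and $v=u_b-u_c$ off~$\gamma$.

If $v\not\equiv0$, then $v$ does not vanish on an open set, so both adjacent
strips have labels in $\{b,c\}$. If the labels differ, $(ii)$ holds. If they
agree, $v$ has no zeros by the minimum principle, and $(i)$ holds.

If $v\equiv0$, then each adjacent strip is null or has label $a$. The
subharmonic functions $s_k=\mu_k^{-1}\log|\phi_\gamma\circ F_k-1|$ satisfy
$s_k\le o(1)$ locally uniformly in $W_\gamma$, and $s_k\to-u_a$ off $\gamma$.
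By \cite[Theorem~4.1.9]{Hor} they converge in $L^1_{\rm loc}$ to a subharmonic
function $s\le0$, and $\limsup_k\sup_Ks_k\le\sup_Ks$ for compact $K$. By the
maximum principle, $s\equiv0$ or $s<0$. In the first case both strips are null.
In the second case $(i)$ holds with label~$a$.

Thus the neighbors of a null strip are null. Since $U=1$ at some midpoint
over~$x_0$, there are no null strips.
\end{proof}

Let $\Omega_0=\{|w|\le\frac14\}$, $\Omega_1=\{|w-1|\le\frac14\}$ and
$\Omega_\infty=\{|w|\ge4\}\cup\{\infty\}$. Lemma~\ref{lem2} and an argument by
contradiction give a constant $M_*$, depending only on $\Lambda$, with the
following property. If $[x-4,x+4]\subset I$ and $m_F(x)\ge M_*$, then $F$ maps
every midpoint over $x$ into one of the sets $\Omega_a$. In this situation we
say that $F$ is \emph{split at $x$} if at least two of these sets occur.
The $\Omega_a$ are closed and disjoint, so continuity gives the following.

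\begin{lemma}\label{lem3}
Let $m_F\ge M_*$ on $[x_1,x_2]$, where $[x_1-4,x_2+4]\subset I$. If $F$ is split
at one point of $[x_1,x_2]$, then it is split at all of them.
\end{lemma}

\begin{lemma}\label{lem4}
A non-normal family of functions adapted to a fixed frame over $(-\infty,0)$
contains a sequence $(F_k)$ such that, for every $x\le-5$, we have
$m_{F_k}(x)\to\infty$ and $F_k$ is split at $x$ for large~$k$.
\end{lemma}

\begin{proof}
By Marty's theorem there are $F_k$ in the family and $\zeta_k\to\zeta_0$ with
$\re\zeta_0<0$ and $F_k^\#(\zeta_k)\to\infty$. By~\eqref{e4}, Lemma~\ref{lem2}
applies with $x_0=\re\zeta_0$. If all strips had the same label, then $F_k$
would converge uniformly near $\zeta_0$, which is impossible. So at least two
labels occur, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
The main step is the following rescaling at the origin, in which poles are
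allowed.

\begin{lemma}\label{lem5}
Let $(F_k)$ be as in Lemma~\ref{lem4}, for a frame given by tangent curves.
Let $M\ge M_*$, and suppose that $\inf_{x\le-5}m_{F_k}(x)<M$ for all large $k$.
Then there are $x_k\to-\infty$ such that a subsequence of $F_k(\zeta+x_k)$
converges locally uniformly on the cylinder to a meromorphic function $G$.
This function is adapted to the frame given by the rays. For every $x\ge0$
we have $m_G(x)\ge M$, and $G$ is split at~$x$.
\end{lemma}

\begin{proof}
For large $k$ let $x_k$ be the largest $x\le-5$ with $m_{F_k}(x)=M$.
Iterating~\eqref{e2} gives $m_{F_k}(-5)\le C^{|x_k|}M$, so $x_k\to-\infty$.
By Lemma~\ref{lem3}, $F_k$ is split at every point of $[x_k,-5]$.

Put $G_k(\zeta)=F_k(\zeta+x_k)$. Since $m_{G_k}(0)=M$, it follows
from~\eqref{e2} and~\eqref{e4} that $(G_k^\#)$ is locally bounded on the whole
cylinder. So a subsequence of $(G_k)$ converges to a function $G$. On every
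circle $\re\zeta=x\ge0$ the limit takes values in two different sets $\Omega_a$.
Hence it is not constant. The translated frames converge to the frame given by
the rays, and $G$ is adapted to it by Hurwitz's theorem. The last two assertions
pass to the limit.
\end{proof}

Suppose that $(iii)$ fails. We obtain holomorphic functions $f_k$ in $\D$ such
that $F_k(\zeta)=f_k(e^\zeta)$ is as in Lemma~\ref{lem4}. As $f_k$ is continuous
at $0$, the function $F_k$ cannot be split at all $x\le-5$. Lemma~\ref{lem3}
therefore shows that Lemma~\ref{lem5} applies with $M=M_*$.

Hence a subsequence of $g_k(z)=f_k(e^{x_k}z)$ converges locally uniformly in
$\C\setminus\{0\}$ to a non-constant function $g$. The $g_k$ are holomorphic in
disks that exhaust $\C$. So $g$ has no poles, and by the maximum principle the
convergence extends to $\C$. Thus $g$ is entire. By Hurwitz's theorem its zeros
are on $A_0$ and its $1$-points are on $A_1$. On every circle $|z|=r\ge1$ it
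takes a value in $\Omega_0\cup\Omega_1$. Therefore $g$ is transcendental, and
$(i)$ fails. We have shown that $(i)$ implies $(iii)$.

Clearly $(iii)$ implies $(ii)$. The remaining implication is well known;
cf.~\cite{BE2}. If $f$ is a transcendental entire function, choose
$z_k\to\infty$ with $|f(z_k)|\le1$. If the functions $f(2|z_k|z)$ formed a
normal family in $\D^*$, they would be uniformly bounded on $|z|=\frac12$,
contrary to Liouville's theorem. So $(ii)$ implies $(i)$. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec4}
Suppose that in Lemma~\ref{lem2} we have $I=\R$, the limit frame is the one
given by the rays, and at least two labels occur among the strips. We then call
$U$ a \emph{profile}. Let $p(x)=\lim m_{F_k}(x)/\mu_k$ be the maximum of $U$ on
the midpoints over~$x$.

\begin{lemma}\label{lem6}
If there is a profile, then there is an indicator. If $p$ is bounded, there is
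one of order~$0$.
\end{lemma}

\begin{proof}
By~\eqref{e2}, $p(x')\le Cp(x)$ for $|x'-x|\le1$. Moreover,
\begin{equation}\label{box}
\iint_{|\re\zeta-x|\le1}U\le Cp(x).
\end{equation}
Away from the frame this follows from~\eqref{e1}, and near lines of type $(ii)$
from~\eqref{e3}. Near a line of type $(i)$ we apply the mean value inequality
for the positive superharmonic function $U$ to disks of radius $1/(4\Lambda)$
centered at distance $1/(8\Lambda)$ from the line.

We now choose a real number $\lambda$ and weights $\chi_n$. If $p$ is bounded,
let $\lambda=0$ and $\chi_n(x)=1/\cosh(x/n)$. Otherwise let
$\lambda=\limsup_{x\to+\infty}x^{-1}\log p(x)$, which is finite. Choose
$X_n\ge n^2$ with $p(X_n)e^{-\lambda X_n}\ge e^{-X_n/(2n)}$, and put
\[
\chi_n(x)=\frac{\psi(x)}{\cosh((x-X_n)/n)} .
\]
Here $\psi\ge0$ is smooth, vanishes for $x\le-1$ and equals $1$ for $x\ge0$.
In both cases $I_n=\int_\R p(x)e^{-\lambda x}\chi_n(x)\,dx$ is finite. Define
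\begin{align*}
h_n(y)&=\frac1{I_n}\int_\R U(x+iy)e^{-\lambda x}\chi_n(x)\,dx,\\
r_n(y)&=\frac1{I_n}\int_\R U(x+iy)e^{-\lambda x}
\bigl(\chi_n''(x)-2\lambda\chi_n'(x)\bigr)\,dx .
\end{align*}
By~\eqref{box}, $(h_n)$ is bounded in $L^1$. Also $r_n\to0$ in $L^1$.
Indeed, differentiating the hyperbolic factor gains a factor $O(1/n)$, while in
the second case the interval $[-1,0]$ contributes
$O(e^{-X_n/n}/I_n)=O(e^{-n/2})$.

The lines of type $(ii)$ divide $\R/2\pi\Z$ into labeled arcs. Testing
$\Delta U$ against $e^{-\lambda x}\chi_n(x)$ shows that, on an arc with label
$a$, the distribution $h_n''+\lambda^2h_n+r_n$ is a non-positive measure carried
by the directions of $A_a$. Near an endpoint $\theta$ of an arc, multiply $h_n$
and $r_n$ by the sign of $y-\theta$. The resulting functions satisfy
$\tilde h_n''+\lambda^2\tilde h_n+\tilde r_n=0$ and $\tilde h_n(\theta)=0$.

In particular, $h_n$ and $h_n''$ are bounded in $L^1$ on each open interval
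between consecutive rays. So a subsequence converges uniformly on these
intervals. The limit $h\ge0$ satisfies the same relations without the error
term. Hence it is continuous, vanishes at the endpoints of the arcs, and
satisfies (I1) and (I2) with $\rho=|\lambda|$.

It remains to show that $h>0$ inside the arcs. The values of $h_n$ at the
arguments of the midpoints have sum at least $1$, so $h\not\equiv0$. On each arc
$h$ is concave. If $h$ vanished at an interior point, it would vanish on that
arc. By the condition on the slopes it would then vanish on the neighboring
arcs, and thus everywhere.
\end{proof}

\begin{proof}[Proof of $(a)$]
Suppose that the family is not normal, and take $(F_k)$ from Lemma~\ref{lem4}.
For $n\ge5$ choose $k=k(n)$ such that $m_{F_k}(-n)\ge n$ and $F_k$ is split at
$-n$. Lemma~\ref{lem2}, applied to $F_{k(n)}(\zeta-n)$, yields a profile.
By Lemma~\ref{lem6} there is an indicator.
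\end{proof}

\begin{proof}[Proof of $(b)$]
If $\M$ is normal and $f\in\M$, then Marty's theorem for the functions $f(rz)$,
$0<r<1$, gives $f^\#(z)=O(1/|z|)$.

Suppose that $\M$ is not normal, and let $M\ge M_*$. There is $f\in\M$ such
that $F(\zeta)=f(e^\zeta)$ is split at all $x\le-5$ and has $m_F\ge M$ there.
Indeed, either one of the functions in Lemma~\ref{lem4} has this property, or
Lemma~\ref{lem5} applies and we take $F(\zeta)=\overline{G(-\bar\zeta)}$.

If $m_F$ is unbounded on $(-\infty,-5]$, then by Lemma~\ref{lem2} a sequence of
translates of $F$ tends to different constants in different strips. Hence
$F^\#$ is unbounded as $x\to-\infty$, and $f$ is the function we are looking for.

Assume instead that $m_F$ is bounded on $(-\infty,-5]$ for every choice of $M$.
Put $\mu=\limsup_{x\to-\infty}m_F(x)\ge M$. Choose $x<-M-5$ such that
$m_F(x)\ge\frac23\mu$ and $m_F\le\frac43\mu$ on $(-\infty,x+M]$. Translate $x$ to
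$0$ and let $M\to\infty$. Lemma~\ref{lem2} gives a profile with $p\le2$.
By Lemma~\ref{lem6} there is an indicator of order $0$, a contradiction.
\end{proof}

Let us see how $(a)$ contains the earlier results. Suppose that $A_0=L_0$,
$A_1\subset L_1\cup L_2$ and $A_\infty=\emptyset$, and let $h$ be an indicator.
An arc with label $1$ would require two rays in $A_0$. So there are two arcs,
labeled $0$ and $\infty$, with endpoints on $L_1$ and $L_2$. On the second arc
$h$ is a sine arch of length $\pi/\rho$. If $h$ has no corner on the first arc,
the same is true there, and $\angle(L_1,L_2)=\pi$. Otherwise the corner is at
$L_0$, and it divides the arc into parts of lengths $\alpha_1,\alpha_2$ with
$\sin\rho\alpha_1=\sin\rho\alpha_2$ and $\alpha_1+\alpha_2<\pi/\rho$. Hence
$\alpha_1=\alpha_2<\pi/2$. This gives Theorem~\ref{C}. If each $A_a$ is a single
ray, then an indicator consists of three sine arches of length $\pi/\rho$, so
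the rays are equally spaced, as in Theorem~\ref{D}.

\section{Proofs of Theorem~\ref{thm3} and Corollary~\ref{cor}}
We will take for $f$ a quotient of canonical products, with zeros and poles
obtained by rounding two analytic counting functions. These are adjusted so that
$|f|=1$ at those distant points of $L_1\cup L_2$ where $f$ is positive.
Throughout, $j\in\{0,\infty\}$ and $l\in\{1,2\}$. The arguments of $L_j$ and
$L_l$ are $\theta_j$ and $\theta_l$. We put
\[
\delta=\frac{\pi}{15},\qquad\eta=\frac\pi3,\qquad
\eta'=\frac{17\pi}{50},\qquad D=\frac{19\pi}{20},
\]
so that $\delta=2\pi/5-\eta$, $\eta<\eta'$ and $\eta'+3\pi/5<D$.

\subsection*{The leading term}
Let $K(\omega)=1/(1-e^\omega)$ and
\[
\LL n(\zeta)=\int_\R K(t-\zeta)n(t)\,dt,\qquad\im\zeta\notin2\pi\Z .
\]
If $P$ is a canonical product of genus $0$ with positive zeros, $n(t)$ of which
lie in $|z|\le e^t$, then $\log P(e^\zeta)=\LL n(\zeta)$. For $0<\alpha<\pi$ put
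\[
T_\alpha n(x)=\tfrac12\bigl(\LL n(x+i\alpha)+\LL n(x-i\alpha)\bigr).
\]
This equals $\re\LL n(x\pm i\alpha)$ when $n$ is real. For $n(t)=e^{\sigma t}$
with $0<\re\sigma<1$, Euler's integral gives
\begin{equation}\label{euler}
\LL n(\zeta)=\frac{\pi e^{\sigma(\zeta-i\pi)}}{\sin\pi\sigma}
\quad(0<\im\zeta<2\pi).
\end{equation}
Hence $T_\alpha n=k_\alpha(\sigma)n$, where
$k_\alpha(\sigma)=\pi\cos(\sigma(\pi-\alpha))/\sin\pi\sigma$.
Since the four angles have sum $2\pi$,
\begin{equation}\label{det}
k_{\alpha_1}k_{\beta_2}-k_{\alpha_2}k_{\beta_1}
=\frac{\pi^2}{\sin^2\pi\sigma}
\bigl(\sin\sigma\alpha_1\sin\sigma\beta_2-\sin\sigma\alpha_2\sin\sigma\beta_1\bigr).
\end{equation}
By~\eqref{rho} there are thus $M_0,M_\infty>0$ with
\begin{equation}\label{MM}
M_0k_{\alpha_l}(\rho)=M_\infty k_{\beta_l}(\rho),\qquad l=1,2 .
\end{equation}
With $n(t)=e^{\rho t}$, put
$\Phi(\zeta)=M_0\LL n(\zeta-i\theta_0)-M_\infty\LL n(\zeta-i\theta_\infty)$ and
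write $\re\Phi=e^{\rho x}H(y)$. By~\eqref{euler}, $H$ is continuous, and
$H''+\rho^2H$ consists of the masses $2\pi\rho M_0$ at $\theta_0$ and
$-2\pi\rho M_\infty$ at $\theta_\infty$. By~\eqref{MM}, $H(\theta_l)=0$. So there
are real $c_l$ such that $H=-c_l\sin\rho|y-\theta_l|$ between $L_l$ and $L_0$,
and $H=c_l\sin\rho|y-\theta_l|$ between $L_l$ and $L_\infty$. At $\theta_0$ we
obtain
\[
c_1\sin\rho\alpha_1=c_2\sin\rho\alpha_2,\qquad
c_1\cos\rho\alpha_1+c_2\cos\rho\alpha_2=2\pi M_0,
\]
and the same holds with $\beta_l$ and $M_\infty$. It follows that $c_l>0$,
that $\frac23\le c_1/c_2\le\frac32$, and that
$2\pi M_j\ge\frac53c_l\cos(\pi/10)$. This yields the inequality on which the
construction rests:
\begin{equation}\label{key}
\frac{c_l\sin\rho(D-\delta)}{2\cos\rho D}<2\pi M_j\sin\rho\eta .
\end{equation}
Indeed, divide by $\pi\rho c_l$ and use $\rho\le1/6$. The left side becomes at
most $53/(120\cos(19\pi/120))<0.51$. The right side becomes at least
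$(10/\pi)\cos(\pi/10)\sin(\pi/18)>0.52$.

\subsection*{A linear equation}
As $\xi\to\pm\infty$ we have $|k_\alpha(\lambda+i\xi)|\sim\pi e^{-\alpha|\xi|}$.
Since $\alpha_1+\beta_2\ne\alpha_2+\beta_1$, the function~\eqref{det} does not
vanish identically. We fix $\lambda\in(0,\rho)$ such that it has no zeros on the
line $\re\sigma=\lambda$. For $u$ holomorphic in the strip $|y|<D$ let
\[
\|u\|=\sup_{|y|<D}\int_\R|u(x+iy)|e^{-\lambda x}dx .
\]

\begin{lemma}\label{lem7}
Let $u_1,u_2$ be holomorphic in $|y|<D$, real on $\R$, and of finite norm. Then
there are $n_0,n_\infty$, holomorphic in $|y|<\eta'$, real on $\R$, and depending
linearly on $(u_1,u_2)$, such that
\[
T_{\alpha_l}n_0-T_{\beta_l}n_\infty=u_l\ \text{ on }\R,\qquad
|n_j(\zeta)|\le C\bigl(\|u_1\|+\|u_2\|\bigr)e^{\lambda x}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\lambda+i\xi$ and $\hat u_l(\sigma)=\int_\R u_l(x)e^{-\sigma x}dx$.
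Shifting the line of integration gives $|\hat u_l(\sigma)|\le\|u_l\|e^{-D|\xi|}$.
Let $\mathbf k(\sigma)$ be the matrix with rows
$(k_{\alpha_l}(\sigma),-k_{\beta_l}(\sigma))$. By the choice of $\lambda$,
\[
|\det\mathbf k(\sigma)|\ge
c\exp\bigl(-|\xi|\min\{\alpha_1+\beta_2,\alpha_2+\beta_1\}\bigr)
\]
with $c>0$. So the entries of $\mathbf k(\sigma)^{-1}$ are $O(e^{3\pi|\xi|/5})$.
Since $\eta'+3\pi/5<D$, the functions
\[
\binom{n_0(\zeta)}{n_\infty(\zeta)}=\frac1{2\pi}\int_\R
\mathbf k(\sigma)^{-1}\binom{\hat u_1(\sigma)}{\hat u_2(\sigma)}e^{\sigma\zeta}d\xi
\]
satisfy the required bound. They are real on $\R$, and they solve the equations
by Fubini's theorem and Fourier inversion.
\end{proof}

\subsection*{The functions $f$}
Let $\B$ be the set of pairs $n=(n_0,n_\infty)$ of functions holomorphic in
$|y|<\eta'$, real on $\R$, and satisfying $|n_j(\zeta)|\le e^{\lambda x}$. This
set is convex, and compact for locally uniform convergence. All constants and
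all $O$- and $o$-terms below are uniform in $n\in\B$.

Put $N_j(\zeta)=M_je^{\rho\zeta}+n_j(\zeta)$. Fix $x_*$ so large that
$N_j(x_*)>0$, and $\re N_j'\ge1$ for $x\ge x_*$ and $|y|\le\eta$. Let
\[
\nu_j(t)=\lfloor N_j(t)+\tfrac12\rfloor\ \text{ for }t\ge x_*,\qquad
\nu_j(t)=0\ \text{ for }t<x_* .
\]
Let $P_j$ be the canonical product of genus $0$ with all zeros on $L_j$ and with
$\nu_j(t)$ zeros in $|z|\le e^t$. Then $f=P_0/P_\infty$ has order $\rho$. As
$\nu_j(t)-M_je^{\rho t}=O(e^{\lambda t})$ on $\R$, we have
\begin{equation}\label{asy}
\log f(e^\zeta)=\Phi(\zeta)+O(e^{\lambda x})
\end{equation}
at any fixed positive angular distance from $L_0\cup L_\infty$. Moreover,
$|P_j(re^{i\theta})|$ increases with the angular distance from $L_j$. So the
sign of $H$ shows that $f$ tends to $0$ or to $\infty$ in each of the two
sectors complementary to the sectors $|\arg z-\theta_l|<\pi/5$. Hence all but
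finitely many $1$-points lie in the latter.

For a suitable choice of sign, \eqref{asy} gives
\[
G_l(\zeta):=\pm i\log f(e^{\zeta+i\theta_l})=c_le^{\rho\zeta}+O(e^{\lambda x}),
\qquad|y|\le\pi/4 .
\]
Fix $x_{**}$ so large that $\re G_l'>0$ in the half-strip
$\Sigma=\{x>x_{**},\,|y|<\pi/5\}$. As $\Sigma$ is convex, $G_l$ is univalent
there. For all large integers $k$ there is a unique real $x_{l,k}>x_{**}$ with
$\re G_l(x_{l,k})=2\pi k$, and
\begin{equation}\label{xk}
c_le^{\rho x_{l,k}}=(1+o(1))\,2\pi k .
\end{equation}
The $1$-points of $f$ correspond to the solutions of $G_l\in2\pi\Z$, and
$\re G_l\to+\infty$ in $\Sigma$. By univalence, it suffices to find $n\in\B$ and
$k_0$ such that
\begin{equation}\label{goal}
\log|f(e^{x_{l,k}+i\theta_l})|=0\qquad\text{for }k\ge k_0,\ l=1,2 .
\end{equation}

\subsection*{The rounding error}
By~\eqref{MM}, for real $x$ we have
\begin{equation}\label{split}
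\log|f(e^{x+i\theta_l})|=T_{\alpha_l}n_0(x)-T_{\beta_l}n_\infty(x)+\re E_l(x),
\end{equation}
where
\[
E_l(x)=\LL(\nu_0-N_0)(x+i\theta_l-i\theta_0)
-\LL(\nu_\infty-N_\infty)(x+i\theta_l-i\theta_\infty).
\]
We transform $E_l$ as in the Abel--Plana summation formula; Destri and
de~Vega~\cite{DdV} use the same device for Bethe equations. For $t<x_*$ we have
$\nu_j-N_j=-N_j$, and for almost all $t>x_*$
\[
\nu_j-N_j=\frac1{2\pi i}
\Bigl(\log(1+e^{-2\pi iN_j})-\log(1+e^{2\pi iN_j})\Bigr).
\]
If $x\ge x_*$ and $0<\pm y\le\eta$, then $|e^{\pm2\pi iN_j}|\le e^{-2\pi|y|}$.
In the integral containing $\log(1+e^{\pm2\pi iN_j})$ we may therefore replace
$[x_*,\infty)$ by the path that runs from $x_*$ to $x_*\pm i\eta$ and then
horizontally to the right. No pole of the kernel is crossed, since
$\eta<2\pi/5$. The logarithmic singularities on $\R$ are harmless: insert a
factor $r<1$ before the exponential and let $r\to1$.

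After translating the paths by $\pm i\alpha_l$ or $\pm i\beta_l$, we obtain
\begin{equation}\label{E}
E_l(x)=\int_{\Gamma_l}K(\omega-x)J_l(\omega)\,d\omega .
\end{equation}
Here $\Gamma_l$ is independent of $n$. It consists of finitely many horizontal
half-lines and vertical segments in $\delta\le|\im\omega|\le14\pi/15$. Write
$t=\re\omega$. On the half-lines going to the left, $J_l=O(e^{\lambda t})$. On
the vertical segments, $J_l$ has a fixed integrable majorant. On the half-lines
going to the right that come from $L_j$, it is bounded and
\begin{equation}\label{J}
|J_l(\omega)|\le\exp\bigl(-(2\pi M_j\sin\rho\eta-o(1))e^{\rho t}\bigr),
\qquad t\to+\infty .
\end{equation}

\subsection*{Interpolation}
Formula~\eqref{E} shows that $E_l$ is holomorphic in the strip $|y|<\delta$,
which is too narrow for Lemma~\ref{lem7}. But only the values $E_l(x_{l,k})$
matter. Let $\kappa=\pi/(2D)>\rho$, and consider the Blaschke product
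\[
S_l(\zeta)=\prod_{k\ge k_0}
\frac{e^{\kappa x_{l,k}}-e^{\kappa\zeta}}{e^{\kappa x_{l,k}}+e^{\kappa\zeta}},
\qquad|y|<D .
\]
It converges by~\eqref{xk}. Put
\[
\tilde E_l(\zeta)=\int_{\Gamma_l}\bigl(S_l(\omega)-S_l(\zeta)\bigr)
K(\omega-\zeta)\frac{J_l(\omega)}{S_l(\omega)}\,d\omega .
\]
The integrand is holomorphic in $|y|<D$, since
$|\im(\omega-\zeta)|\le14\pi/15+D<2\pi$ and the pole at $\zeta=\omega$ cancels.

\begin{lemma}\label{lem8}
The function $\tilde E_l$ is holomorphic in $|y|<D$, and
$\tilde E_l(x_{l,k})=E_l(x_{l,k})$ for $k\ge k_0$. Moreover,
$\|\tilde E_l\|\to0$ as $k_0\to\infty$, uniformly in $n\in\B$.
\end{lemma}

\begin{proof}
We have $-\log|S_l(t+iy)|=\sum_{k\ge k_0}g(t-x_{l,k},y)$, where
\[
g(s,y)=\frac12\log\frac{\cosh\kappa s+\cos\kappa y}{\cosh\kappa s-\cos\kappa y}
\]
is the Green function of the strip. It decreases in $|y|$, and $g(s,\delta)$ is
continuous and $O(e^{-\kappa|s|})$. Also
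\[
\int_\R g(s,y)e^{-\rho s}ds=\frac{\pi\sin\rho(D-|y|)}{\rho\cos\rho D},
\]
since both sides vanish at $y=\pm D$ and are mapped by $d^2/dy^2+\rho^2$ to the
mass $-2\pi$ at $0$. Together with~\eqref{xk} this gives, for
$\omega\in\Gamma_l$,
\[
-\log|S_l(\omega)|\le
\left(\frac{c_l\sin\rho(D-\delta)}{2\cos\rho D}+o(1)\right)e^{\rho t},
\qquad t\to+\infty .
\]
On the part of $\Gamma_l$ where $t$ is below a given bound, $1/S_l$ is bounded.
Both estimates are uniform in $k_0$, because $|S_l|$ increases with $k_0$.
By~\eqref{key} and~\eqref{J}, the function $|J_l/S_l|e^{-\lambda t/2}$ therefore
has an integrable majorant on $\Gamma_l$ that is independent of $n$ and~$k_0$.

Next, $|1-S_l(\zeta)|\le\min\{2,\,2e^{\kappa x}\sum_{k\ge k_0}e^{-\kappa x_{l,k}}\}$.
Hence $|1-S_l(\zeta)|\le\varepsilon e^{\lambda x/2}$, where
$\varepsilon=\varepsilon(k_0)\to0$. For $|\omega-\zeta|\ge\pi/120$ we have
$|K(\omega-\zeta)|e^{\lambda(t-x)}\le Ce^{-\lambda|t-x|}$, and thus
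\begin{equation}\label{ker}
\bigl|(S_l(\omega)-S_l(\zeta))K(\omega-\zeta)\bigr|e^{-\lambda x}
\le C\varepsilon\,e^{-\lambda t/2}e^{-\lambda|t-x|/2}.
\end{equation}
By the maximum principle this also holds for $|\omega-\zeta|<\pi/120$, with a
larger $C$. So the integral defining $\tilde E_l$ converges locally uniformly,
and $\|\tilde E_l\|\le C\varepsilon$. At a zero of $S_l$ it reduces
to~\eqref{E}.
\end{proof}

\subsection*{Completion of the proof of Theorem~\ref{thm3}}
Given $n\in\B$, put
\[
u_l(\zeta)=-\tfrac12\Bigl(\tilde E_l(\zeta)+\overline{\tilde E_l(\bar\zeta)}\Bigr),
\]
and let $n^*$ be the pair that Lemma~\ref{lem7} assigns to $(u_1,u_2)$. By
Lemma~\ref{lem8} we can fix $k_0$ so large that $n^*\in\B$ for all $n\in\B$.

The map $n\mapsto n^*$ is continuous. To see this, take a convergent sequence
in~$\B$. The functions $\nu_j$ converge almost everywhere, since the limits
$N_j$ are strictly increasing on $[x_*,\infty)$. Hence the $G_l$ converge
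locally uniformly, each $x_{l,k}$ converges, and the $S_l$ converge locally
uniformly. The $J_l$ converge almost everywhere. The majorants in the proof of
Lemma~\ref{lem8} now show that the $\hat u_l(\sigma)$ converge pointwise.
Dominated convergence in the formula of Lemma~\ref{lem7} gives the convergence
of~$n^*$.

By the Schauder--Tychonoff theorem there is $n\in\B$ with $n^*=n$. For this $n$,
equation~\eqref{split} becomes
\[
\log|f(e^{x+i\theta_l})|=\re\bigl(E_l(x)-\tilde E_l(x)\bigr).
\]
By Lemma~\ref{lem8} this vanishes at $x=x_{l,k}$ for $k\ge k_0$, which
is~\eqref{goal}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $s>0$ be so close to $t$ that all four angles lie in $(2\pi/5,3\pi/5)$. Put
$\Theta(s,u)=\tan(su)\cot u$. For $0<\rho\le\pi/(2\beta)$, equation~\eqref{rho}
is equivalent to
\begin{equation}\label{Theta}
\Theta(s,\rho\alpha)=\Theta(t,\rho\beta).
\end{equation}
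For $0<s<1$ and $0<u\le\pi/2$ the function $\Theta$ is non-decreasing in $s$ and
strictly decreasing in $u$, and it tends to $s$ as $u\to0$. So for $s\ge t$ the
left side of~\eqref{Theta} is larger than the right side.

If $s$ is slightly less than $t$, the left side is still larger at $\rho=1/6$,
but it is smaller for small $\rho$. Thus~\eqref{rho} has a solution in
$(0,1/6)$. Moreover,
$\alpha_1+\beta_2-\alpha_2-\beta_1=2(\beta t-\alpha s)>0$. Let $f$ be the
function from Theorem~\ref{thm3}. For large $R$ the functions
$\overline{f(R/\bar z)}$ belong to $\M$. Since $f$ has positive order,
$|z|f^\#(z)$ is unbounded. By Marty's theorem, $\M$ is not normal.

Now let $s>t$, and suppose that $h$ is an indicator of order $\rho$. By Sturm
comparison, every arc has length at most $\pi/\rho$. An arc with label $1$ must
run from $L_0$ to $L_\infty$, so its length exceeds $4\pi/5$. Its two neighbors
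have labels $\infty$ and $0$ and meet at some $L_l$. Then $h$ is a sine arch
between $L_0$ and $L_l$, so $\pi/\rho=\alpha_l<3\pi/5$, a contradiction.

Hence there are just two arcs, labeled $0$ and $\infty$, with endpoints on $L_1$
and~$L_2$. Their lengths differ, so $h$ has a corner in at least one of them.
Therefore $L_0$ lies in the arc with label $0$. Continuity of $h$ at $\theta_0$
and $\theta_\infty$ now gives $s=t$ if $\rho=0$, and~\eqref{rho} if $\rho>0$.
Both are impossible. By Theorem~\ref{thm2}$(a)$, the family $\M$ is normal.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ber} W. Bergweiler, Bloch's principle.
Comput. Methods Funct. Theory 6 (2006), 77--108.
\bibitem{BE1} W. Bergweiler and A. Eremenko, Radially distributed values and
normal families. arXiv:1709.05034.
\bibitem{BE2} W. Bergweiler and A. Eremenko, Radially distributed values and
normal families, II. arXiv:1809.04842.
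\bibitem{BE3} W. Bergweiler and A. Eremenko, Meromorphic functions with three
radially distributed values. arXiv:2011.05899.
\bibitem{BEH} W. Bergweiler, A. Eremenko and A. Hinkkanen, Entire functions with
two radially distributed values. Math. Proc. Cambridge Philos. Soc. 165 (2018),
93--108.
\bibitem{Bie} M. Biernacki, Sur la th\'eorie des fonctions enti\`eres.
Bull. Acad. Polon. Sci. Lett. S\'er. A (1929), 529--590.
\bibitem{DdV} C. Destri and H. J. de Vega, Unified approach to thermodynamic
Bethe ansatz and finite size corrections for lattice models and field theories.
Nuclear Phys. B 438 (1995), 413--454.
\bibitem{Edr} A. Edrei, Meromorphic functions with three radially distributed
values. Trans. Amer. Math. Soc. 78 (1955), 276--293.
\bibitem{Ere} A. Eremenko, Entire functions, PT-symmetry and Voros's
quantization scheme. arXiv:1510.02504.
\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables.
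Acta Math. 129 (1972), 137--193.
\bibitem{Hay} W. K. Hayman, Some remarks on Schottky's theorem.
Proc. Cambridge Philos. Soc. 43 (1947), 442--454.
\bibitem{Hor} L. H\"ormander, The analysis of linear partial differential
operators~I. 2nd ed., Springer, Berlin, 1990.
\bibitem{Mil} H. Milloux, Sur la distribution des valeurs des fonctions
enti\`eres d'ordre fini, \`a z\'eros r\'eels.
Bull. Sci. Math. (2) 51 (1927), 303--319.
\bibitem{Min} D. Minda, A heuristic principle for a nonessential isolated
singularity. Proc. Amer. Math. Soc. 93 (1985), 443--447.
\bibitem{Zal} L. Zalcman, A heuristic principle in complex function theory.
Amer. Math. Monthly 82 (1975), 813--817.
\end{thebibliography}
\end{document}
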